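\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{tikz}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\title[Eight mutually touching cylinders]{Eight mutually touching congruent\\
  cylinders of finite length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A puzzle published by Gardner in 1959 shows that seven cigarettes can be
placed so that each touches all the others. It has remained open whether seven
is the largest such number. We show that it is not: whenever the ratio of
length to diameter is large enough, there are eight congruent circular
cylinders in $\R^3$ that touch pairwise. Seven of the eight axes are obtained
by displacing lines from the two rulings of a hyperboloid of one sheet.
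\end{abstract}

\maketitle

\section*{Introduction}

In~\cite{Gardner}, Gardner asked for six cigarettes placed so that any two of
them touch, and reported that his readers had managed this with seven. Their
arrangement has two horizontal layers of three cigarettes each, with a seventh
standing upright in the middle. Whether seven is the largest possible number is
recorded as an open question by Bezdek~\cite{Bezdek}, and more recently
Koizumi~\cite{Koizumi} notes that the maximum is unknown. We answer Bezdek's
question by constructing an arrangement of eight.

All our cylinders are closed, solid, right circular cylinders. Two of them
\emph{touch} if they have a common point but no common interior point.

\begin{thm}\label{thm:eight}
 There is a number $L_0$ such that for every $L\geq L_0$ there are eight
 cylinders of diameter $1$ and length $L$ in $\R^3$, any two of which touch.
\end{thm}

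We prove this by finding eight half-infinite cylinders that touch pairwise,
which may then be shortened to any large common length. Of the 28 contacts, 16
are between the sides of two cylinders and 12 involve an end.

The side contacts come mostly from a classical fact of line geometry: each line
in one ruling of a hyperboloid meets each line in the other. If the lines are
nearly horizontal, then raising or lowering a line of the second ruling by one
unit puts it at distance nearly $1$ from all the lines we use in the first.
This is a twisted version of the two layers in the arrangement of seven. The
twist allows a line that passes below the first ruling to reach a line that
passes above it. Three of our cylinders must each touch several others with a
single end, and this imposes five equations. In a suitable limit, these become
two problems about strips in the plane, which we solve explicitly. No computer
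calculation is needed.

Most previous work concerns the version of the problem in which the ends are not
used. Littlewood~\cite{Littlewood} asked whether seven congruent
\emph{infinite} cylinders can touch pairwise (see also~\cite[\S 2.4]{BMP}), and
Boz\'oki, Lee, and R\'onyai~\cite{BLR} proved that they can. An arrangement of
eight proposed by Kuperberg was shown by Ambrus and Bezdek~\cite{AB} to contain
a pair that does not touch. Bezdek's upper bound of 24~\cite{Bezdek} was lowered
to 18 by Koizumi~\cite{Koizumi}, to 10 by Dillon, Koizumi, and Luo~\cite{DKL},
and to 9 by H\"ofer~\cite{Hofer}. Finally, Kitamura, Liu, Mati\'c,
Radoi\v{c}i\'c, and Spomer~\cite{KLMRS} gave a computer-assisted proof that the
maximum is seven. Thus Theorem~\ref{thm:eight} shows that the problems of
Gardner and of Littlewood have different answers. Larger arrangements of
infinite cylinders have been found numerically when the radii may differ or the
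cross-sections may be ellipses~\cite{PP}.

Section~\ref{se:contacts} describes how two cylinders touch and introduces
coordinates for nearly horizontal lines. In Section~\ref{se:rulings}, we use a
hyperboloid to build a family of eight lines that realizes the 16 side contacts.
In Section~\ref{se:proof}, we select a member of this family for which the 12
end contacts can also be realized, and prove Theorem~\ref{thm:eight}. A few
trigonometric verifications are collected in the appendix.

\section{Side contacts and end contacts}\label{se:contacts}

Let $x,y,z$ be Cartesian coordinates on $\R^3$, with $z$ vertical. We consider
only lines on which $y$ is not constant, and we orient each in the direction of
increasing $y$. For such a line $\ell$, let $Z(\ell)$ be the infinite cylinder
of diameter $1$ with axis $\ell$, and let $s(\ell)>0$ be the $y$-component of
the unit direction vector of $\ell$. For $q\in\R^3$, write $y_\ell(q)$ for the
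$y$-coordinate of the orthogonal projection of $q$ to $\ell$. Cutting $Z(\ell)$
at the level $t\in\R$ gives two \emph{half-cylinders},
\[
  Z(\ell)_{\geq t}\ :=\ \{q\in Z(\ell)\mid y_\ell(q)\geq t\}\,,\qquad
  Z(\ell)_{\leq t}\ :=\ \{q\in Z(\ell)\mid y_\ell(q)\leq t\}\,.
\]

Suppose that $\ell$ and $m$ are not parallel. Let $d=d(\ell,m)$ be their
distance, $\theta=\theta(\ell,m)\in(0,\pi)$ the angle between their directions,
and $f(\ell,m)$ the $y$-coordinate of the point of $\ell$ nearest to $m$. These
depend continuously on the pair of non-parallel lines. For $0\leq d\leq 1$, set
\[
  \rho(d,\theta)\ :=\ \frac{1}{\sin\theta}\;
   \max_{d-\frac12\leq\zeta\leq\frac12}
   \Bigl(|\cos\theta|\sqrt{\tfrac14-\zeta^2}\,+\,
         \sqrt{\tfrac14-(\zeta-d)^2}\Bigr)\,.
\]
This function is continuous on $[0,1]\times(0,\pi)$, and it satisfies
\begin{equation}\label{eq:rho}
  0\leq\rho(d,\theta)\leq\frac{1}{\sin\theta}\,,\qquad
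  \rho(0,\theta)=\frac{1+|\cos\theta|}{2\sin\theta}\,,\qquad
  \rho(1,\theta)=0\,.
\end{equation}
When $d(\ell,m)\leq 1$, define
\begin{align*}
  T^{\pm}(\ell,m)\ &:=\ f(\ell,m)\,\pm\, s(\ell)\,\rho(d,\theta)\,,\\
  S(\ell,m)\ &:=\ f(m,\ell)\,+\,s(m)\,\rho(d,\theta)\cos\theta\,.
\end{align*}
The numbers $T^\pm$ say where to cut $Z(\ell)$ so that its end rests against
$Z(m)$, and $S$ estimates where along $m$ this contact occurs.

\begin{lemma}\label{le:contact}
 Let $\ell$ and $m$ be non-parallel lines with $d(\ell,m)\leq1$.
 \begin{enumerate}
  \item The image of $Z(\ell)\cap Z(m)$ under $y_\ell$ is the interval
        $[T^-(\ell,m),\,T^+(\ell,m)]$.
  \item If $d(\ell,m)=1$, then $Z(\ell)$ touches $Z(m)$.
  \item Both $Z(\ell)_{\geq T^+(\ell,m)}$ and $Z(\ell)_{\leq T^-(\ell,m)}$
        touch $Z(m)$.
  \item If $\theta(\ell,m)<\pi/2$, then some point $q$ of
        $Z(\ell)_{\geq T^+(\ell,m)}\cap Z(m)$ satisfies
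        $y_m(q)\geq S(\ell,m)$.
 \end{enumerate}
\end{lemma}

\begin{proof}
 Choose new Cartesian coordinates $(\xi_1,\xi_2,\zeta)$ in which $\ell$ is the
 oriented $\xi_1$-axis and $m$ passes through $(0,0,d)$ with direction
 $(\cos\theta,\sin\theta,0)$. The plane at level $\zeta$ meets both cylinders
 exactly when $d-\frac12\leq\zeta\leq\frac12$. It then meets them in the strips
 \[
   |\xi_2|\leq r_1\qquad\text{and}\qquad
   |\xi_1\sin\theta-\xi_2\cos\theta|\leq r_2\,,
 \]
 where $r_1=\sqrt{1/4-\zeta^2}$ and $r_2=\sqrt{1/4-(\zeta-d)^2}$. On the
 intersection of these strips, the extreme values of $\xi_1$ are
 $\pm(r_1|\cos\theta|+r_2)/\sin\theta$. Thus $\xi_1$ ranges over
 $[-\rho,\rho]$ on $Z(\ell)\cap Z(m)$, which is (1). When $d=1$, this
 intersection is a single point, which gives (2). By (1), each half-cylinder in
 (3) meets $Z(m)$, and does so only in the plane of its end. This proves (3).

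 If $\cos\theta>0$, then the value $\xi_1=\rho$ is attained at a point $q$ with
 $\xi_2=r_1\geq0$. The projection of $q$ to $m$ lies beyond $(0,0,d)$ by the
 distance $\rho\cos\theta+r_1\sin\theta\geq\rho\cos\theta$. This proves (4).
\end{proof}

Our lines will have slopes of order $\eps$ and their contacts will be spread
over distances of order $1/\eps$, where $\eps>0$ is small. We therefore write
$[a,b,c,k]$ for the line
\[
   x\ =\ \frac{a}{\eps}+by\,,\qquad z\ =\ c+\eps ky\,.
\]
Let $\ell=[a,b,c,k]$ and $m=[a',b',c',k']$ with $b\neq b'$. Their projections to
the $xy$-plane cross at $y=Y/\eps$, and there the height of $\ell$ exceeds that
of $m$ by $\Delta$, where
\begin{equation}\label{eq:gap}
   Y\ =\ \frac{a'-a}{b-b'}\,,\qquad \Delta\ =\ c-c'+(k-k')Y\,.
\end{equation}
The cross product of the direction vectors $(b,1,\eps k)$ and $(b',1,\eps k')$
is $(\eps(k'-k),\,\eps(b'k-bk'),\,b-b')$. Hence $d(\ell,m)=|\delta(\ell,m)|$,
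where
\begin{equation}\label{eq:delta}
  \delta(\ell,m)\ :=\ \Delta\cdot
  \Bigl(1+\eps^2\,\frac{(k-k')^2+(b'k-bk')^2}{(b-b')^2}\Bigr)^{-1/2}.
\end{equation}
Where $b\neq b'$, this is a smooth function of the eight coordinates and of
$\eps\in\R$. We will use it also at $\eps=0$, where $\delta=\Delta$.

Points of $\ell$ and $m$ at signed distances $t$ and $t'$ from the common
perpendicular have squared distance
$d^2+t^2+t'^2-2tt'\cos\theta\geq t^2\sin^2\theta$. Applying this to the two
points over the crossing gives
\begin{equation}\label{eq:foot}
   \bigl|f(\ell,m)-Y/\eps\bigr|\ \leq\ |\Delta|/\sin\theta\,.
\end{equation}

\section{Lines at distance one from three lines of a ruling}\label{se:rulings}

For positive numbers $\kappa$, $h$, and $\eps$, consider the hyperboloid of one
sheet
\[
   z\,(y-hz)\ =\ \kappa\, x\,(1-\eps x)\,.
\]
Its two rulings contain the lines
\[
 \begin{array}{lrclrcl}
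   A(\lambda)\,:&x&=&\lambda(y-hz)\,,&\quad z&=&\kappa\lambda(1-\eps x)\,,\\
   B(\mu)\,:&\quad 1/\eps-x&=&\mu(y-hz)\,,&z&=&\kappa\mu\,\eps x\,.
   \rule{0pt}{15pt}
 \end{array}
\]
When $\lambda+\mu\neq0$, the lines $A(\lambda)$ and $B(\mu)$ meet at the point
where $\eps(y-hz)=1/(\lambda+\mu)$. In the coordinates of
Section~\ref{se:contacts},
\begin{equation}\label{eq:rulings}
 \begin{aligned}
  A(\lambda)\ &=\ (1-\eps h\kappa\lambda^2)^{-1}\,
     [-\eps h\kappa\lambda^2,\ \lambda,\ \kappa\lambda,\ -\kappa\lambda^2]\,,\\
  B(\mu)\ &=\ (1-\eps h\kappa\mu^2)^{-1}\,
     [1,\ -\mu,\ \kappa\mu,\ -\kappa\mu^2]\,,
 \end{aligned}
\end{equation}
where the scalar multiplies all four coordinates. As $\eps\to0$, each line
$A(\lambda)$ stays within a bounded distance of $P:=(0,0,0)$, and each line
$B(\mu)$ stays within a bounded distance of $Q:=(1/\eps,0,0)$.

We first show that a vertical translate of $B(\mu)$ needs only a very small
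correction to lie at distance exactly $1$ from three lines of the other ruling.

\begin{lemma}\label{le:shift}
 Fix $\kappa>0$ and $\sigma\in\{1,-1\}$. Let
 $(\lambda_1,\lambda_2,\lambda_3,\mu,h)$ range over a compact set on which the
 $\lambda_i$ are distinct and $\lambda_i+\mu>0$. For all sufficiently small
 $\eps$, there is a line $B^\sigma(\mu)$ with
 \[
    \delta\bigl(B^\sigma(\mu),A(\lambda_i)\bigr)\ =\ \sigma
    \qquad\text{for } i=1,2,3\,.
 \]
 Its coordinates are smooth functions of the parameters near this compact set
 and of $\eps$ near $0$, and they satisfy, uniformly,
 \begin{equation}\label{eq:shift}
    B^\sigma(\mu)\ =\ B(\mu)+[0,0,\sigma,0]+O(\eps^2)\,.
 \end{equation}
\end{lemma}

\begin{proof}
 We keep the coordinate $b$ of $B(\mu)$ and solve the three equations for
 $a,c,k$. Since $B(\mu)$ meets $A(\lambda_i)$, the line
 $B(\mu)+[0,0,\sigma,0]$ has $\Delta=\sigma$ with respect to each
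 $A(\lambda_i)$. By~\eqref{eq:delta}, it solves the equations up to an error
 $O(\eps^2)$. At $\eps=0$, the equations are
 \[
    c-\kappa\lambda_i+\frac{(k+\kappa\lambda_i^2)\,a}{\lambda_i+\mu}\ =\ \sigma\,,
 \]
 and our solution is $(a,c,k)=(1,\kappa\mu+\sigma,-\kappa\mu^2)$. There, the
 $i$th row of the Jacobian matrix is
 \[
    \frac{1}{\lambda_i+\mu}\,
    \bigl(\kappa(\lambda_i^2-\mu^2),\ \ \lambda_i+\mu,\ \ 1\bigr)\,.
 \]
 Its determinant is a non-zero multiple of the Vandermonde determinant of
 $\lambda_1,\lambda_2,\lambda_3$. The implicit function theorem now gives a
 locally unique smooth solution. By compactness, the inverse of the Jacobian
 matrix is uniformly bounded, so this solution is within $O(\eps^2)$ of the
 approximate one.
\end{proof}

The exponent in~\eqref{eq:shift} matters. An error $O(\eps^2)$ in the
coordinates moves a line by only $O(\eps)$ near $Q$, which is negligible
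compared to the diameter of a cylinder.

\subsection{A family of eight lines}
Fix the three angles
\[
   \alpha_3\ =\ 2.5^\circ,\qquad \alpha_2\ =\ 92.5^\circ,\qquad
   \beta_3\ =\ 6^\circ.
\]
Besides $\kappa$ and $\eps$, our family depends on a point
$p=(\alpha_1,\gamma,e,h,\beta_4)\in\R^5$. This point will range over a small
closed ball $U$ whose center $p_0$ is given by
\begin{equation}\label{eq:p0}
 \begin{gathered}
   \alpha_1=137.5^\circ,\qquad \gamma=160^\circ,\qquad
   e=\tfrac12\cos22.5^\circ,\\
   h=\tfrac12(1+\cos\beta_3)\,,\qquad
   \beta_4=\beta_3+2\arctan\bigl(\tfrac13\tan\tfrac{\beta_3}{2}\bigr)\,.
 \end{gathered}
\end{equation}
The reason for these values will appear in Section~\ref{se:proof}. Set
\[
 \begin{gathered}
  \lambda_i:=\cot\alpha_i\quad(i=1,2,3)\,,\qquad \nu:=\cot\gamma\,,\\
  \mu_3:=\cot\beta_3\,,\qquad \mu_4:=\cot\beta_4\,,\qquad
  \mu_2:=\mu_4+\frac{2}{\kappa}\,,\qquad \mu_1:=\mu_4+\frac{3}{\kappa}\,,
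 \end{gathered}
\]
and let $\sigma_1=\sigma_2=-1$ and $\sigma_3=\sigma_4=1$. We check in the
appendix that at $p_0$,
\begin{equation}\label{eq:order}
   \nu<\lambda_1<\lambda_2<\lambda_3
   \qquad\text{and}\qquad 0<\mu_3-\mu_4<\nu+\mu_4\,,
\end{equation}
the angles $\alpha_1-\alpha_2$, $\beta_4-\beta_3$, and $\beta_4$ are acute, and
$\alpha_1-\alpha_3$ is obtuse. We take $U$ so small that all of this holds
throughout $U$, and then $\kappa>0$ so small that, on $U$,
\begin{equation}\label{eq:kappa}
   \kappa(\lambda_3-\nu)<1\qquad\text{and}\qquad\kappa(\mu_3-\mu_4)<1\,.
\end{equation}
In particular,
\begin{equation}\label{eq:slopes}
  -\mu_1<-\mu_2<-\mu_3<-\mu_4<\nu<\lambda_1<\lambda_2<\lambda_3\,.
\end{equation}

\begin{prop}\label{pr:family}
 Fix $U$ and $\kappa$ as above. For all sufficiently small $\eps>0$, there are
 pairwise non-parallel lines $A_1,A_2,A_3,B_1,B_2,B_3,B_4,E$ that depend
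 continuously on $p\in U$ and have the following properties. All limits are as
 $\eps\to0$ and are uniform on $U$.
 \begin{enumerate}
  \item The distance is exactly $1$ for the $16$ pairs
  \[
     \{A_i,B_j\}\ \ (\text{all }i,j)\,,\quad \{B_1,B_2\}\,,\quad\{B_1,B_4\}\,,
     \quad\{A_3,E\}\,,\quad\{B_3,E\}\,,
  \]
  and it is less than $1$ for the other $12$ pairs.
  \item The lines $A_i$ and $E$ converge to the horizontal lines
  \[
    \begin{array}{lll}
      \overline{A}_i\,:& x=\lambda_iy-h\kappa\lambda_i^2\,,&\ z=\kappa\lambda_i\,,\\
      \overline{E}\,:& x=\nu y+e/\sin\gamma\,,&\ z=\kappa\lambda_3-1\,.
      \rule{0pt}{15pt}
    \end{array}
  \]
  \item The translates $B_j-Q$ converge to the horizontal lines
  \[
      \overline{B}_j\,:\quad x=-\mu_jy+h\kappa\mu_j^2\,,\qquad
      z=\kappa\mu_j+\sigma_j\,.
  \]
  \item If $\{\ell,m\}=\{A_i,B_j\}$, then
        $\eps T^\pm(\ell,m)\to1/(\lambda_i+\mu_j)$.
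        If $\{\ell,m\}=\{E,B_j\}$, then $\eps T^\pm(\ell,m)\to1/(\nu+\mu_j)$.
 \end{enumerate}
\end{prop}

\begin{proof}
 Set $A_i:=A(\lambda_i)$, and use Lemma~\ref{le:shift} to define
 $B_j:=B^{+1}(\mu_j)$ for $j=3,4$. For $j=1,2$, set $B_j:=B^{-1}(m_j)$, where
 $m_1$ and $m_2$ are to satisfy
 \[
    \delta(B_1,B_4)\ =\ \delta(B_1,B_2)\ =\ 1\,.
 \]
 At $\eps=0$, all four lines $B_j$ have $a=1$, so by~\eqref{eq:gap} these
 equations are
 \[
    (\kappa m_1-1)-(\kappa\mu_4+1)\ =\ 1\,,\qquad \kappa m_1-\kappa m_2\ =\ 1\,.
 \]
 This linear system is non-singular, with solution $(m_1,m_2)=(\mu_1,\mu_2)$.
 By~\eqref{eq:slopes}, the equations are smooth near this solution. The implicit
 function theorem therefore gives solutions $m_j=\mu_j+O(\eps)$ that are smooth
 in $p$ and $\eps$.

 Similarly, set $E:=[\eps e/\sin\gamma,\ \nu,\ u,\ w]$, where $u$ and $w$ are to
 satisfy $\delta(A_3,E)=\delta(B_3,E)=1$. At $\eps=0$, we have
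 \begin{equation}\label{eq:E}
   \delta(A_3,E)\ =\ \kappa\lambda_3-u\,,\qquad
   \delta(B_j,E)\ =\ \sigma_j-u+\frac{\kappa\nu\mu_j-w}{\nu+\mu_j}\,.
 \end{equation}
 Again we have a non-singular linear system. Its solution is
 $u=\kappa\lambda_3-1$ and $w=\kappa\nu\mu_3-u(\nu+\mu_3)$, and this extends
 smoothly to small $\eps$. We have now defined the eight lines and obtained the
 16 equalities in (1). The coordinates $b$ of the lines converge to the eight
 distinct numbers~\eqref{eq:slopes}. Hence no two lines are parallel, and the
 angle between any two has a limit in $(0,\pi)$.

 Statement (2) follows from~\eqref{eq:rulings} and the definition of $E$. By
 \eqref{eq:rulings} and~\eqref{eq:shift}, the first coordinate of $B_j$ is
 $a=1+\eps h\kappa\mu_j^2+O(\eps^2)$, while $b\to-\mu_j$,
 $c\to\kappa\mu_j+\sigma_j$, and $k$ is bounded. This gives (3).

 We turn to the other 12 distances. The distance between two non-parallel
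 horizontal lines is the difference of their heights. Thus
 \begin{equation}\label{eq:dA}
   d(A_i,A_{i'})\to\kappa|\lambda_i-\lambda_{i'}|\,,\qquad
   d(A_i,E)\to1-\kappa(\lambda_3-\lambda_i)\,,
 \end{equation}
 while the heights of
 $\overline{B}_1,\overline{B}_2,\overline{B}_3,\overline{B}_4$ above the plane
 $z=\kappa\mu_4+1$ are, respectively,
 \begin{equation}\label{eq:dB}
     1\,,\qquad 0\,,\qquad \kappa(\mu_3-\mu_4)\,,\qquad 0\,.
 \end{equation}
 By~\eqref{eq:order} and~\eqref{eq:kappa}, this shows that nine of the 12
 distances have a limit less than $1$. The remaining pairs are $\{B_j,E\}$ for
 $j=1,2,4$. Substituting $u$ and $w$ into~\eqref{eq:E} gives
 \[
   \delta(B_j,E)\ \to\ \sigma_j+\bigl(1-\kappa(\lambda_3-\nu)\bigr)\,
      \frac{\mu_j-\mu_3}{\mu_j+\nu}\ .
 \]
 The factor in parentheses lies in $(0,1)$. The fraction lies in $(0,1)$ for
 $j=1,2$ by~\eqref{eq:slopes}, and in $(-1,0)$ for $j=4$ by~\eqref{eq:order}.
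 So the limit lies in $(-1,0)$ for $j=1,2$, and in $(0,1)$ for $j=4$. As $U$ is
 compact, this proves (1).

 Lastly, the number $Y$ of~\eqref{eq:gap} converges to $1/(\lambda_i+\mu_j)$
 for the pair $\{A_i,B_j\}$ and to $1/(\nu+\mu_j)$ for the pair $\{E,B_j\}$.
 By~\eqref{eq:rho} and~\eqref{eq:foot}, the difference $T^\pm-Y/\eps$ is
 bounded. This proves (4).
\end{proof}

Thus the 28 pairs fall into three groups. The six pairs among $A_1,A_2,A_3,E$
come together near $P$, and the six pairs among the $B_j$ come together near
$Q$. We call the 16 pairs in Proposition~\ref{pr:family}(4) \emph{remote}.
Figure~\ref{fig:global} shows the arrangement from above, with the lines cut as
they will be in the next section.

\begin{figure}[htb]
\begin{tikzpicture}[scale=0.9]
 \draw (0,0)--(-1.7,2.94) node[above]{$A_1$};
 \draw (0,0)--(0,2.94) node[above]{$A_2$};
 \draw (-1.4,-0.51)--(5,1.82) node[right]{$A_3$};
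 \draw (7.5,-0.12)--(-0.637,0.531) node[below left=-2pt]{$B_1$};
 \draw (7.5,-0.195)--(-1.109,0.924) node[left=3pt]{$B_2$};
 \draw (6,0)--(-3.8,2.156) node[left]{$B_3$};
 \draw (6,0)--(-4,3) node[left]{$B_4$};
 \draw[thick] (-3.375,2.8125)--(0.72,-0.6) node[right]{$E$};
 \foreach \q in {(0,0),(6,0),(-0.637,0.531),(-1.109,0.924),(-3.375,2.8125)}
   \fill \q circle (2pt);
 \node at (-0.05,-0.38) {$P$};
 \node at (6,-0.38) {$Q$};
\end{tikzpicture}
\caption{The eight axes, schematically. Dots mark the ends.\label{fig:global}}
\end{figure}

\section{Proof of Theorem~\ref{thm:eight}}\label{se:proof}

By Proposition~\ref{pr:family}(1), twelve pairs of the infinite cylinders around
our lines overlap. We remove the overlaps by cutting seven of the cylinders as
in Table~\ref{ta:cuts}, whose last column accounts for each of these twelve
pairs once. The cylinder $Z(A_3)$ is left whole for now.

\begin{table}[htb]
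\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|c|c|l}
 axis & part kept & level $t$ of the cut & the end is to touch\\ \hline
 $A_1$ & $Z(A_1)_{\geq t}$ & $T^+(A_1,A_3)$ & $A_2$, $A_3$, $E$\\
 $A_2$ & $Z(A_2)_{\geq t}$ & $T^+(A_2,A_3)$ & $A_3$, $E$\\
 $B_3$ & $Z(B_3)_{\geq t}$ & $T^+(B_3,B_1)$ & $B_1$, $B_2$, $B_4$\\
 $B_4$ & $Z(B_4)_{\geq t}$ & $T^+(B_4,B_2)$ & $B_2$\\ \hline
 $B_1$ & $Z(B_1)_{\leq t}$ & $T^-(B_1,E)$ & $E$\\
 $B_2$ & $Z(B_2)_{\leq t}$ & $T^-(B_2,E)$ & $E$\\
 $E$   & $Z(E)_{\leq t}$   & $T^-(E,B_4)$ & $B_4$
\end{tabular}
\medskip
\caption{The seven cuts.\label{ta:cuts}}
\end{table}

We deduce Theorem~\ref{thm:eight} from the following more precise statement.

\begin{thm}\label{thm:half}
 There are values of $\kappa$, $\eps$, and $p$ for which $Z(A_3)$ and the seven
 half-cylinders of Table~\textup{\ref{ta:cuts}} touch pairwise.
\end{thm}

The ends of $A_1$, $A_2$, and $B_3$ each have more than one cylinder to touch.
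In view of Lemma~\ref{le:contact}(3), we seek a zero of the continuous map
$F\colon U\to\R^5$ given by
\[
  F\ :=\ \left(\begin{array}{c}
     T^+(A_1,A_2)-T^+(A_1,A_3)\\[2pt]
     T^+(A_1,E)-T^+(A_1,A_3)\\[2pt]
     T^+(A_2,E)-T^+(A_2,A_3)\\[2pt]
     T^+(B_3,B_2)-T^+(B_3,B_1)\\[2pt]
     T^+(B_3,B_4)-T^+(B_3,B_1)
  \end{array}\right).
\]
We must also make sure that a cut made for one contact does not destroy another.
This will follow if all components of
\[
  G\ :=\ \left(\begin{array}{c}
     S(A_1,A_2)-T^+(A_2,A_3)\\[2pt]
     S(B_3,B_4)-T^+(B_4,B_2)\\[2pt]
     f(B_4,B_1)-T^+(B_4,B_2)
  \end{array}\right)
\]
are positive.

\subsection{Two arrangements of strips}
Let $\Phi$ be a function on $U$ that depends on $\kappa$ and $\eps$. We write
$\Phi\rightsquigarrow\Phi_0$ if $\Phi$ converges uniformly as $\eps\to0$ for
each small $\kappa>0$, and these limits converge uniformly to $\Phi_0$ as
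$\kappa\to0$. The two limits are always taken in this order.

\begin{lemma}\label{le:limit}
 We have $F\rightsquigarrow F_0$ and $G\rightsquigarrow G_0$ for smooth maps
 $F_0$ and $G_0$. Moreover, $F_0(p_0)=0$, the Jacobian matrix of $F_0$ at $p_0$
 is invertible, and all components of $G_0(p_0)$ are positive.
\end{lemma}

\begin{proof}
 The quantities $d$, $\theta$, $f$, and $s$ are unchanged by translation along
 the $x$-axis. So as $\eps\to0$, they converge to their values for the
 horizontal lines of Proposition~\ref{pr:family}(2) and~(3). For two horizontal
 lines, $f$ is the $y$-coordinate of the point where their projections cross.
 Hence $f$ is symmetric in this case, and
 \[
  \begin{gathered}
   f(\overline{A}_i,\overline{A}_{i'})=h\kappa(\lambda_i+\lambda_{i'})\,,\qquad
   f(\overline{A}_i,\overline{E})=
      \frac{e/\sin\gamma+h\kappa\lambda_i^2}{\lambda_i-\nu}\,,\\
   f(\overline{B}_j,\overline{B}_{j'})=h\kappa(\mu_j+\mu_{j'})\,.
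  \end{gathered}
 \]
 Define acute angles $\beta_1,\beta_2$ by $\cot\beta_j=\mu_j$. The lines
 $\overline{A}_i$, $\overline{E}$, and $\overline{B}_j$ have the unit directions
 $(\cos\alpha_i,\sin\alpha_i,0)$, $(\cos\gamma,\sin\gamma,0)$, and
 $(-\cos\beta_j,\sin\beta_j,0)$.

 Now let $\kappa\to0$. Then $\kappa\mu_1\to3$, $\kappa\mu_2\to2$, and
 $\beta_1,\beta_2\to0$. For each pair of lines occurring in $F$ or $G$, the
 angle has a limit in $(0,\pi)$, as the pair $\{B_1,B_2\}$ does not occur.
 By~\eqref{eq:dA} and~\eqref{eq:dB}, the distance of such a pair tends to $1$ if
 the pair includes $E$ or $B_1$, and to $0$ otherwise. Using the continuity of
 $\rho$ and its values~\eqref{eq:rho}, we obtain
 \begin{equation}\label{eq:TA}
  \begin{aligned}
   T^+(A_1,A_2)&\ \rightsquigarrow\
        \tfrac12\sin\alpha_1\,\cot\tfrac{\alpha_1-\alpha_2}{2}\,,\\
   T^+(A_1,A_3)&\ \rightsquigarrow\
        \tfrac12\sin\alpha_1\,\tan\tfrac{\alpha_1-\alpha_3}{2}\,,\\
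   T^+(A_2,A_3)&\ \rightsquigarrow\ \tfrac12\sin\alpha_2\,,\\
   T^+(A_i,E)&\ \rightsquigarrow\ e\sin\alpha_i/\sin(\gamma-\alpha_i)
        \qquad(i=1,2)\,,\\
   S(A_1,A_2)&\ \rightsquigarrow\ \tfrac12\sin\alpha_2\,
        \cot\tfrac{\alpha_1-\alpha_2}{2}\,\cos(\alpha_1-\alpha_2)\,.
  \end{aligned}
 \end{equation}
 Writing $\varphi:=\beta_4-\beta_3$, we likewise obtain
 \begin{equation}\label{eq:TB}
  \begin{aligned}
   T^+(B_3,B_1)&\ \rightsquigarrow\ 3h\,,\\
   f(B_4,B_1)&\ \rightsquigarrow\ 3h\,,\\
   T^+(B_j,B_2)&\ \rightsquigarrow\ 2h+\tfrac12(1+\cos\beta_j)\qquad(j=3,4)\,,\\
   T^+(B_3,B_4)&\ \rightsquigarrow\ \tfrac12\sin\beta_3\,\cot\tfrac{\varphi}{2}\,,\\
   S(B_3,B_4)&\ \rightsquigarrow\
        \tfrac12\sin\beta_4\,\cot\tfrac{\varphi}{2}\,\cos\varphi\,.
  \end{aligned}
 \end{equation}
 These formulas give $F_0$ and $G_0$ explicitly. The three assertions at $p_0$
 are verified from them in the appendix.
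\end{proof}

Figure~\ref{fig:local} shows what the equation $F_0(p_0)=0$ means. Near each of
$P$ and $Q$, three cylinders have their axes in a common horizontal plane, which
they meet in a strip and two half-strips that touch pairwise. The fourth axis
(dashed) is one unit below this plane near $P$ and one unit above it near $Q$.
Near $P$ it passes under the centers of both ends. Near $Q$ it passes over the
center of the end of $B_3$ and crosses the retained part of the axis $B_4$.

\begin{figure}[htb]
\begin{tikzpicture}[scale=0.9]
 \fill[black!10] (-2.8,-0.5) rectangle (2,0.5);
 \draw (-2.8,-0.5)--(2,-0.5) (-2.8,0.5)--(2,0.5);
 \filldraw[fill=black!10] (-0.5,2.8)--(-0.5,0.5)--(0.5,0.5)--(0.5,2.8);
 \filldraw[fill=black!10] (-2.707,2)--(-1.207,0.5)--(-0.5,1.207)--(-2,2.707);
 \draw[dashed,thick] (-2.9,1.701)--(2.2,-0.411) node[right]{$E$};
 \fill (0,0.5) circle (2pt); \fill (-0.854,0.854) circle (2pt);
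 \node at (-2,0) {$A_3$}; \node at (0,2.2) {$A_2$}; \node at (-1.9,1.95) {$A_1$};
 \node at (-0.3,-1.1) {(a)};
 \begin{scope}[shift={(9.6,-1.766)}]
  \fill[black!10] (-5.4,1.266) rectangle (-0.6,2.266);
  \draw (-5.4,1.266)--(-0.6,1.266) (-5.4,2.266)--(-0.6,2.266);
  \filldraw[fill=black!10]
     (-5.163,3.680)--(-3.478,2.266)--(-2.836,3.032)--(-4.521,4.446);
  \filldraw[fill=black!10]
     (-3.987,4.607)--(-2.276,2.266)--(-1.468,2.856)--(-3.179,5.197);
  \draw[dashed,thick] (-5.4,2.649)--(-0.6,2.649) node[right]{$B_1$};
  \fill (-3.157,2.649) circle (2pt);
  \node at (-3,1.766) {$B_2$}; \node at (-4.2,3.52) {$B_3$};
  \node at (-2.95,4.04) {$B_4$};
  \node at (-3,0.666) {(b)};
 \end{scope}
\end{tikzpicture}
\caption{The limiting arrangements: (a) near $P$, rotated by $2.5^\circ$;
 (b) near $Q$, drawn with a larger angle $\beta_3$.\label{fig:local}}
\end{figure}

\subsection{From strips to cylinders}
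Since $\rho$ is not differentiable at $d=1$, we return from the limit by a fixed
point argument, which needs only uniform convergence.

\begin{proof}[Proof of Theorem~\textup{\ref{thm:half}}]
 Let $M$ be the inverse of the Jacobian matrix of $F_0$ at $p_0$. The map
 $p\mapsto p-MF_0(p)$ fixes $p_0$ and has derivative zero there. Shrinking the
 radius $r$ of $U$, we may assume that this map sends $U$ into the concentric
 ball of radius $r/2$, and that the components of $G_0$ are positive on $U$. By
 Lemma~\ref{le:limit}, we may fix $\kappa>0$ such that for every sufficiently
 small $\eps>0$, we have $\|M(F-F_0)\|\leq r/2$ on $U$ and the components of $G$
 are positive on $U$. Then $p\mapsto p-MF(p)$ is a continuous map from $U$ to
 itself. By Brouwer's theorem it has a fixed point $p=p(\eps)$, and $F(p)=0$.

 Take the eight lines for this $p$, and make the cuts of Table~\ref{ta:cuts}.
 Consider any two of the lines. Either they have distance $1$, or we may name
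 them $\ell$ and $m$ so that $m$ is listed in the last column of the row of
 $\ell$. In the second case, as $F(p)=0$, the half-cylinder around $\ell$ is one
 of the two in Lemma~\ref{le:contact}(3). Thus in both cases
 Lemma~\ref{le:contact} shows that our two cylinders have disjoint interiors.
 It also gives a point $q\in Z(\ell)\cap Z(m)$, which in the second case lies on
 the end of the half-cylinder around $\ell$. It remains to show, for small
 $\eps$, that no other cut removes $q$.

 Call the first four cuts in the table \emph{lower} cuts and the last three
 \emph{upper} cuts. By Proposition~\ref{pr:family}, the levels of the lower cuts
 stay bounded as $\eps\to0$. The levels of the upper cuts of $B_1$, $B_2$, and
 $E$ are, respectively,
 \begin{equation}\label{eq:upper}
   \frac{1+o(1)}{\eps(\nu+\mu_1)}\,,\qquad
   \frac{1+o(1)}{\eps(\nu+\mu_2)}\,,\qquad
   \frac{1+o(1)}{\eps(\nu+\mu_4)}\,.
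 \end{equation}
 These estimates and those below are uniform on $U$, so they apply at
 $p=p(\eps)$.

 \smallskip
 \emph{Remote pairs.}
 By Lemma~\ref{le:contact}(1) and Proposition~\ref{pr:family}(4), both
 $y_\ell(q)$ and $y_m(q)$ have the form
 \[
   \frac{1+o(1)}{\eps(\lambda_i+\mu_j)}\quad\text{for }\{A_i,B_j\}\,,\qquad
   \frac{1+o(1)}{\eps(\nu+\mu_j)}\quad\text{for }\{E,B_j\}\,.
 \]
 These tend to $+\infty$, so no lower cut removes $q$. We compare them with the
 levels~\eqref{eq:upper}. For $j=1,2$, the upper cut of $B_j$ spares its contact
 with each $A_i$, because $\lambda_i>\nu$. The upper cut of $E$ spares its
 contact with $B_j$ for $j=1,2,3$, because $\mu_j>\mu_4$. The one remaining
 remote contact of each of $B_1$, $B_2$, and $E$ lies on its own end. Thus all
 16 remote pairs touch.

 \smallskip
 \emph{Pairs near $P$.}
 Here $y_\ell(q)$ and $y_m(q)$ are bounded, so the upper cut of $E$ does not
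 remove $q$. Only the lower cuts of $A_1$ and $A_2$ matter. All three contacts
 of $A_1$, and the contacts of $A_2$ with $A_3$ and $E$, lie on their own ends.
 It remains to see that the end of $A_1$ meets the retained part of $Z(A_2)$.
 The angle $\theta(A_1,A_2)$ is acute for small $\eps$. By
 Lemma~\ref{le:contact}(4) and the positivity of the first component of $G$, we
 may choose $q$ with
 \[
    y_{A_2}(q)\ \geq\ S(A_1,A_2)\ >\ T^+(A_2,A_3)\,.
 \]
 Thus these six pairs touch.

 \smallskip
 \emph{Pairs near $Q$.}
 In the same way, only the lower cuts of $B_3$ and $B_4$ matter. All three
 contacts of $B_3$, and the contact of $B_4$ with $B_2$, lie on their own ends.
 This leaves the contacts of $B_3$ and of $B_1$ with the side of $Z(B_4)$. The
 angle $\theta(B_3,B_4)$ is acute for small $\eps$, so for the first of these we
 may choose $q$ with
 \[
    y_{B_4}(q)\ \geq\ S(B_3,B_4)\ >\ T^+(B_4,B_2)\,.
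 \]
 For the second, $d(B_1,B_4)=1$, so Lemma~\ref{le:contact}(1)
 and~\eqref{eq:rho} give
 \[
    y_{B_4}(q)\ =\ f(B_4,B_1)\ >\ T^+(B_4,B_2)\,.
 \]
 The two strict inequalities are the positivity of the last two components of
 $G$. Thus these six pairs touch, and we have accounted for all 28.
\end{proof}

To complete the proof of Theorem~\ref{thm:eight}, fix an arrangement as in
Theorem~\ref{thm:half} and choose a common point for each of the 28 pairs.
Replace $Z(A_3)$ by a half-cylinder containing its seven chosen points. Let
$L_0$ be so large that in each of the eight half-cylinders, the seven chosen
points lie within distance $L_0$ of the plane of the end. For $L\geq L_0$, keep
the part of each half-cylinder within distance $L$ of that plane. These eight
cylinders have diameter $1$ and length $L$, their interiors are disjoint, and
any two have a common point. \qed

\begin{rem}
 We have not estimated $L_0$, and we do not claim that eight is the maximum. An
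 arrangement of $n$ half-cylinders of diameter $1$ has $5n-6$ parameters up to
 rigid motion, and this is at least $\binom{n}{2}$ for $2\leq n\leq9$. Thus
 counting parameters does not exclude nine.
\end{rem}

\appendix
\section{Calculations from Sections~\ref{se:rulings} and~\ref{se:proof}}

All quantities are evaluated at the point $p_0$ of~\eqref{eq:p0}. Write
$\omega:=22.5^\circ$, so that $\cot\omega=\tan3\omega=1+\sqrt2$ and
$\sin3\omega=\cos\omega=2e$. We have
\[
  \alpha_1-\alpha_2=2\omega\,,\quad\ \alpha_1-\alpha_3=6\omega\,,\quad\
  \gamma-\alpha_1=\omega\,,\quad\ \gamma-\alpha_2=3\omega\,,
\]
and $\varphi=\beta_4-\beta_3$ satisfies
$\cot\frac{\varphi}{2}=3\cot\frac{\beta_3}{2}$. In particular,
\begin{equation}\label{eq:3h}
  \tfrac12\sin\beta_3\,\cot\tfrac{\varphi}{2}\ =\
  3\cos^2\tfrac{\beta_3}{2}\ =\ 3h\,.
\end{equation}

We begin with the inequalities~\eqref{eq:order}. The first chain holds because
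$180^\circ>\gamma>\alpha_1>\alpha_2>\alpha_3>0^\circ$. Since
$\tan3^\circ<3\tan1.5^\circ$, we have $0^\circ<\varphi<3^\circ$, and so
$6^\circ<\beta_4<9^\circ$. Hence
\[
  6.3<\cot9^\circ<\mu_4<\mu_3=\cot6^\circ<9.6
  \qquad\text{and}\qquad \nu=-\cot20^\circ>-2.8\,.
\]
Therefore $0<\mu_3-\mu_4<3.3<3.5<\nu+\mu_4$.

Next, we check that $F_0(p_0)=0$. In~\eqref{eq:TA}, the limits of
$T^+(A_1,A_2)$, $T^+(A_1,A_3)$, and $T^+(A_1,E)$ all equal
$\frac12\sin\alpha_1\cot\omega$. The limits of $T^+(A_2,A_3)$ and $T^+(A_2,E)$
both equal $\frac12\sin\alpha_2$. In~\eqref{eq:TB}, the limits of
$T^+(B_3,B_j)$ for $j=1,2,4$ all equal $3h$, by the choice of $h$
and~\eqref{eq:3h}.

For the Jacobian matrix, divide the first two components of $F_0$ by
$\sin\alpha_1$ and the third by $\sin\alpha_2$. As $F_0(p_0)=0$, this only
rescales the rows. With the variables in the order
$\alpha_1,\gamma,e,h,\beta_4$ and angles measured in radians, the matrix becomes
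\[
 \left(\begin{array}{ccccc}
   -\dfrac{1}{2\sin^2\omega}&0&0&0&0\\[12pt]
   \ast&-\dfrac{e\cot\omega}{\sin\omega}&\dfrac{1}{\sin\omega}&0&0\\[12pt]
   0&-\dfrac{e\cot3\omega}{\sin3\omega}&\dfrac{1}{\sin3\omega}&0&0\\[12pt]
   0&0&0&-1&0\\[4pt]
   0&0&0&-3&-\dfrac{\sin\beta_3}{4\sin^2(\varphi/2)}
 \end{array}\right).
\]
It is block triangular, and its $2\times2$ block is invertible because
$\cot\omega\neq\cot3\omega$. So the matrix is invertible.

Finally, we evaluate $G_0(p_0)$. Its first component is
\[
  \tfrac12\sin\alpha_2\,(\cot\omega\,\cos2\omega-1)\ =\
  \frac{\sin\alpha_2}{2\sqrt2}\ >\ 0\,.
\]
Its third component is
\[
  3h-2h-\tfrac12(1+\cos\beta_4)\ =\ \tfrac12(\cos\beta_3-\cos\beta_4)\ >\ 0\,.
\]
Since $\sin\beta_4\cos\varphi=\sin\beta_3+\cos\beta_4\sin\varphi>\sin\beta_3$,
equation~\eqref{eq:3h} shows that the limit of $S(B_3,B_4)$ exceeds $3h$. Hence
the second component is larger than the third, and so it is also positive.

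\end{document}
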